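\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\unif}{\stackrel{?}{=}}
\newcommand{\unifn}{\stackrel{?}{\approx}}
\newcommand{\lin}{\multimap}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\src}{\mathit{src}}
\newcommand{\snk}{\mathit{snk}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\lst}{\mathrm{lst}}
\newcommand{\lt}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Linear Higher-Order Unification and\\ Nominal Context Unification Are Undecidable}
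\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order unification stays decidable when it is extended with binders, as in
nominal and pattern unification. It also stays decidable when it is extended
with unknowns that use their argument exactly once, as in word and context
unification. We study the combination of the two extensions. We prove that
unification in the purely linear $\lambda$-calculus, where nothing can be
copied or erased, is undecidable. Two equations with two unknowns of order at
most four suffice, over a signature with one binder and one binary symbol.
Without binders in the signature, the problem is decidable at every order. We
also prove that nominal unification with context variables is undecidable.
Hence the translation of nominal unification into pattern unification cannot
be extended to a translation of nominal context unification into linear
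second-order unification.
\end{abstract}

\section{Introduction}

\emph{Higher-order unification} asks whether two typed $\lambda$-terms can be
made equal by instantiating their unknowns. It is undecidable~\cite{Huet},
already at second order~\cite{Goldfarb}. Two restrictions are known to give
large decidable fragments.

The first keeps binders and allows only bound variables as arguments of
unknowns. It leads to Miller's \emph{higher-order patterns}~\cite{Miller} and,
in a first-order syntax, to the \emph{nominal unification} of Urban, Pitts and
Gabbay~\cite{UPG}. Levy and Villaret~\cite{LV12} reduce nominal unification to
pattern unification. Their reduction rests on the fact that a solution never
needs names beyond those of the problem.

The second restriction allows arbitrary arguments but requires
\emph{linearity}: every argument is used exactly once. With unary symbols this
gives word unification, decided by Makanin~\cite{Makanin}. With arbitrary
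first-order symbols it gives \emph{context unification}, decided by
Je\.z~\cite{Jez}. The next step is Levy's \emph{linear second-order
unification}~\cite{Levy96}, where terms may contain binders. Levy and
Villaret~\cite{LV00} reduce it to context unification with tree-regular
constraints, which Je\.z also decides. All these problems are fragments of
unification in the linear $\lambda$-calculus. For the whole calculus, de
Groote~\cite{deGroote} shows that matching is NP-complete, but we know of no
earlier answer for unification.

Some neighbouring problems are understood. The calculus of Cervesato and
Pfenning~\cite{CP} has an unrestricted function space next to the linear one,
and so it inherits undecidability from the ordinary $\lambda$-calculus.
Schmidt-Schau\ss\ and Schulz~\cite{SSS} prove decidability at all orders when a
bound is given on the number of abstractions and bound-variable occurrences in
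a solution. On the nominal side, Schmidt-Schau\ss\ and Sabel~\cite{SSSab} add
context variables in order to compute overlaps in program calculi, and solve a
restricted class of the resulting problems.

This paper proves two results.
\begin{enumerate}
\item Unification in the linear $\lambda$-calculus is undecidable, already for
unknowns of order at most four (Theorem~\ref{th-main}).
\item Nominal unification with context variables is undecidable
(Theorem~\ref{th-nominal}).
\end{enumerate}
Both hold for the usual signature of the untyped $\lambda$-calculus. By the
first result, higher-order unification is undecidable even without copying and
erasing. By the second, the nominal and the higher-order treatments of binders
differ in decidability as soon as second-order contexts are admitted.

The two proofs start from one observation. Suppose that an unknown sequence of
binders stands at different depths on the two sides of an equation. Then
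$\alpha$-equivalence shifts all the variables that it binds, however many there
are. With nominal contexts, such shifts define multiplication directly, in the
spirit of Goldfarb's equations~\cite{Goldfarb}. A linear unknown is much weaker,
because its binders cannot be separated from the occurrences that they bind.
Still, a shift can express that a permutation which exchanges intervals has a
single cycle. Through a theorem of D\'enes~\cite{Denes}, it can therefore
express that a graph given by pairings of intervals is a tree. We show that
this property, together with linear constraints, defines multiplication.

The arithmetical part draws on several sources. Graphs given by pairings, and
moves that simplify them, are studied by Agol, Hass and Thurston~\cite{AHT}. Our
main graphs are those of words with three periods, which Castelli, Mignosi and
Restivo~\cite{CMR} relate to the algorithm of Arnoux and Rauzy~\cite{AR}. The
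parameters on which that algorithm never stops form the Rauzy gasket~\cite{AS}.
We intersect finitely many linear images of a discrete version of the gasket to
obtain a relation of cubic growth. The passage from divisibility and a relation
of polynomial growth to multiplication goes back to Kosovski\u\i~\cite{Kos}. The
closest recent work is Gambhir's proof that word equations with length
constraints are undecidable~\cite{Gambhir}, which also goes through divisibility
and a scale predicate. We do not use that theorem, and we know no reduction from
it to linear unification that works by measuring the length of an unknown word.

Section~\ref{sec-prel} fixes the definitions, and Section~\ref{sec-ex} shows
shifts at work. Section~\ref{sec-nominal} settles the nominal problem.
Sections~\ref{sec-trees} and~\ref{sec-exchange} prove that two combinatorial
problems are undecidable. Section~\ref{sec-trans} translates the second of them
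into linear unification, and Section~\ref{sec-reverse} translates solutions
back. Section~\ref{sec-free} treats signatures without binders, and
Section~\ref{sec-concl} concludes.

\section{Preliminaries}\label{sec-prel}

We write $[p,q)$ for the set of integers $i$ with $p\le i<q$. Our source of
undecidability is Matiyasevich's theorem~\cite{Mat}: no algorithm decides
whether a finite system of equations of the forms $x=1$, $x+y=z$ and $xy=z$ has
a solution in $\N$.

\subsection{Nominal Context Unification}

There is a sort $\nu$ with infinitely many \emph{atoms} $a,b,\dots$, and a sort
$\delta$ of data. The signature consists of $\var:\nu\to\delta$,
$\app:\delta\times\delta\to\delta$ and $\lam:\langle\nu\rangle\delta\to\delta$.
Terms of sort $\delta$ are given by
\[
t ::= \var(a)\mid \app(t,t)\mid \lam(a.t)\mid C(t),
\]
where $C$ is a \emph{context variable}. We shall not need the first-order
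variables and suspensions of~\cite{UPG}. A \emph{context} is a term without
context variables that has exactly one hole $\Box$, of sort $\delta$. A
substitution maps context variables to contexts. Holes are filled without
renaming, so atoms may be captured, as always in nominal syntax.

Two ground terms are \emph{$\alpha$-equivalent}, written $t\approx u$, if they
are identical once their atoms are erased, and any two corresponding
occurrences of atoms under $\var$ are either free and equal, or bound by
corresponding binders. A \emph{nominal context unification problem} is a finite
set of equations $t\unifn u$ and freshness constraints $a\,\#^?\,t$. A
substitution $\sigma$ solves it if $\sigma(t)\approx\sigma(u)$ for each
equation, and $a$ is not free in $\sigma(t)$ for each constraint.

We abbreviate $\lam(a.t)$ as $\Lambda a.t$, and $\var(a)$ as $a$.

\subsection{Linear Unification}

Types are given by $\tau::=o\mid\tau\lin\tau$. The order of $o$ is $1$, and the
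order of $\tau_1\lin\cdots\lin\tau_n\lin o$ is one more than the largest order
of a $\tau_i$. We write $\tau^n\lin\tau'$ when there are $n$ arguments of type
$\tau$. Terms are simply typed $\lambda$-terms built from constants, bound
variables and \emph{unknowns}. A term is \emph{linear} if each of its
abstractions binds exactly one occurrence of a variable. Constants and unknowns
may occur any number of times. Linearity is preserved by $\beta$-reduction and
$\eta$-expansion. We identify a term with its $\eta$-long $\beta$-normal form,
up to $\alpha$-equivalence.

A \emph{linear unification problem} is a finite set of equations $t\unif u$
between linear terms of the same type, whose only free variables are unknowns.
A \emph{solution} replaces the unknowns by closed linear terms of the same
types, so that the two sides of each equation become equal.

Except in Section~\ref{sec-free}, the signature is any one that contains
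\[
\lam:(o\lin o)\lin o \qquad\text{and}\qquad \app:o\lin o\lin o .
\]
Here $\Lambda x.t$ abbreviates $\lam(\lambda x.t)$. In both syntaxes, $t\cdot u$
stands for $\app(t,u)$ and associates to the right, and $I$ is the closed term
$\Lambda z.z$.

\section{Three Examples}\label{sec-ex}

\begin{example}\label{ex-nominal}
Consider the nominal equation
\[
\Lambda a.C(a\cdot D(I))\ \unifn\ C(\Lambda a.D(a\cdot I)).
\]
For distinct atoms $d_1,\dots,d_k$ different from $a$, it is solved by
$C\mapsto\Lambda d_1\dots\Lambda d_k.\Box$ and
$D\mapsto d_1\cdot\ldots\cdot d_k\cdot\Box$. Both sides then have $k+1$ binders,
followed by the list of their atoms in order. The atom $d_i$ is bound by binder
number $i+1$ on the left and by binder number $i$ on the right. This shift ties
the length of $D$ to the length of $C$. These solutions use more and more new
atoms, unlike the solutions considered in~\cite{LV12}.
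\end{example}

\begin{example}\label{ex-linear}
Substitution in the $\lambda$-calculus does not capture variables, so $C$ and
$D$ have to be packed into a single unknown $G:((o\lin o)\lin o)\lin o$. The
equation becomes
\[
G\big(\lambda d.\,\Lambda x.\,d(x\cdot I)\big)\ \unif\
\Lambda x.\,G\big(\lambda d.\,x\cdot d(I)\big),
\]
and it is solved by
$G\mapsto\lambda h.\Lambda v_1\dots\Lambda v_r.\,h(\lambda z.\,v_1\cdot\ldots\cdot v_r\cdot z)$.
The list is now available only under the binders of $G$. It can be neither
erased nor placed under the binders of another unknown instead.
\end{example}

\begin{example}\label{ex-rotation}
The list can, however, be cut into pieces that are then rearranged:
\[
G\big(\lambda d\,d'.\,\Lambda x.\,d(x\cdot d'(I))\big)\ \unif\
\Lambda x.\,G\big(\lambda d\,d'.\,d'(x\cdot d(I))\big).
\]
The substitution
$G\mapsto\lambda h.\Lambda v_1.\Lambda v_2.\Lambda v_3.\,h(\lambda z.\,v_2\cdot z,\ \lambda z.\,v_1\cdot v_3\cdot z)$
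turns both sides into
$\Lambda v_1\dots\Lambda v_4.\,v_2\cdot v_4\cdot v_1\cdot v_3\cdot I$. The indices
$2,4,1,3$ follow the rotation $i\mapsto i+2$ modulo $5$. In the same way, every
rotation with a single cycle gives a solution. Linearity matters here: each
variable occurs once, so the list visits every index exactly once.
\end{example}

\section{Multiplying with Nominal Contexts}\label{sec-nominal}

Fix two distinct atoms $a$ and $b$. In this section we use the same letter for a
context variable and for its value. A \emph{numeral} is a context
$C=\Lambda c_1\dots\Lambda c_n.\Box$ in which no $c_i$ is $a$. Its value is
$|C|=n$.

\begin{lemma}\label{lem-numeral}
A context $C$ satisfies $\Lambda b.C(a)\approx C(\Lambda b.a)$ if, and only if,
it is a numeral.
\end{lemma}

\begin{proof}
Numerals satisfy the equation. Conversely, let $C$ begin with exactly $n$
binders. If they are not followed by the hole, then the left side begins with
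exactly $n+1$ binders and the right side with exactly $n$, which is impossible.
So $C=\Lambda c_1\dots\Lambda c_n.\Box$. If $j$ were the largest index with
$c_j=a$, then $a$ would be bound by binder $j+1$ on the left and by binder $j$
on the right.
\end{proof}

For numerals, $C(a)\approx C'(a)$ says that $|C|=|C'|$, the equation
$C(a)\approx\Lambda b.a$ says that $|C|=1$, and $C(C'(a))\approx C''(a)$ says
that $|C|+|C'|=|C''|$. To multiply, we let the shift of Example~\ref{ex-nominal}
have an unknown length.

\begin{definition}
The problem $\mathrm{Step}(P,C,D)$ consists of
\begin{gather}
\Lambda a.P(C(a\cdot D(I)))\ \unifn\ C(\Lambda a.P(D(a\cdot I))),\label{eq-step}\\
\Lambda a.P(D(I))\ \unifn\ P(\Lambda a.D(I)),\qquad a\,\#^?\,D(I).\label{eq-side}
\end{gather}
\end{definition}

\begin{lemma}\label{lem-step}
If $P$ and $C$ are numerals and $\mathrm{Step}(P,C,D)$ holds, then
$D=d_1\cdot\ldots\cdot d_k\cdot\Box$ for some atoms $d_1,\dots,d_k$, and
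$|C|=k\,(|P|+1)$.
\end{lemma}

\begin{proof}
Let $n=|P|$. Remove the first $|C|+n+1$ binders from both sides
of~\eqref{eq-step}. The remaining terms $a\cdot D(I)$ and $D(a\cdot I)$ are
identical once atoms are erased. Write $D=d_1\cdot\ldots\cdot d_k\cdot D'$, with
atoms $d_i$ and with $k$ maximal. If $D'\ne\Box$, then neither $D'(I)$ nor
$D'(a\cdot I)$ has the form $c\cdot t$ with $c$ an atom. The two terms would
then begin with lists of exactly $k+1$ and exactly $k$ atoms. Hence $D'=\Box$.

By the freshness constraint, no $d_i$ is $a$. No $d_i$ is bound by $P$ either,
because its binders on the two sides of the equation in~\eqref{eq-side} would
then be one place apart.

In~\eqref{eq-step}, number the binders from $1$ and the list items from $0$ to
$k$. The items are $a,d_1,\dots,d_k$ on the left and $d_1,\dots,d_k,a$ on the
right. We claim that item $i$ is bound by binder $1+i(n+1)$. For $i=0$, this is
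read off the left side. Suppose that item $i-1$ is bound by binder $p$. On the
right this item is $d_i$, which is not bound by $\Lambda a$ or by $P$. So the
innermost binder of $d_i$ in $C$ is the $p$-th binder of $C$. On the left, $d_i$
is item $i$, and that binder has number $p+n+1$. This proves the claim.

On the right, item $k$ is $a$, and it is bound by binder $|C|+1$. Therefore
$|C|=k(n+1)$.
\end{proof}

\begin{theorem}\label{th-nominal}
Nominal context unification is undecidable.
\end{theorem}

\begin{proof}
Take new variables $P,C,C',D$. Require $P,C,C'$ to be numerals, and impose
$\mathrm{Step}(P,C,D)$ and $\mathrm{Step}(\Box,C',D)$. By Lemma~\ref{lem-step},
every solution satisfies $|C|=(|P|+1)\,|C'|$.

Conversely, all values $|P|=n$ and $|C'|=k$ occur. Choose distinct atoms
$d_1,\dots,d_k$ outside $\{a,b\}$. Let $D=d_1\cdot\ldots\cdot d_k\cdot\Box$ and
$C'=\Lambda d_1\dots\Lambda d_k.\Box$. Let $P$ consist of $n$ binders named $b$.
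Let $C$ consist of $k(n+1)$ binders, where binder $1+(i-1)(n+1)$ is named $d_i$
and all the others are named $b$. This is a solution.

We can equate the values of $P,C',C$ with those of any other numerals without
constraining the names of their binders. So we can express $z=(x+1)y$, and hence,
with addition, $z=xy$. The result follows from Matiyasevich's theorem.
\end{proof}

The freshness constraints are not essential, since $a\,\#^?\,t$ can be replaced
by $\Lambda a.\Lambda b.t\unifn\Lambda b.\Lambda b.t$, as in~\cite{LV12}. Linear
second-order unification is decidable~\cite{LV00,Jez}, so we also get the
following.

\begin{corollary}
There is no computable reduction from nominal context unification to linear
second-order unification.
\end{corollary}

\section{Arithmetic with Trees}\label{sec-trees}

The last proof places the same list $D$ under the binders of two different
unknowns, which linear terms cannot do (Example~\ref{ex-linear}). We therefore
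prepare a different undecidable problem, suited to the rearrangements of
Example~\ref{ex-rotation}.

\begin{definition}
A \emph{pairing} is a triple $(p,q,\ell)\in\N^3$. It stands for the $\ell$ edges
$\{p+i,q+i\}$ with $0\le i<\ell$. The statement $\Tree(N;P_1,\dots,P_k)$ means
that $N\ge1$, that each $P_j$ is a pairing $(p,q,\ell)$ with $p+\ell\le N$ and
$q+\ell\le N$, and that their edges form a tree on $[0,N)$.

A \emph{tree formula} is built with $\wedge$, $\vee$ and $\exists$ from linear
equations and inequalities with integer coefficients, and from statements
$\Tree$ whose arguments are integer polynomials of degree at most one. Variables
range over $\N$. A relation is \emph{definable} if some tree formula defines it.
\end{definition}

Graphs may have loops and parallel edges, which count as cycles. A graph with
$V$ vertices and $E$ edges is a forest exactly when it has $V-E$ components. A
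\emph{slide} replaces an edge $\{p,q\}$ by $\{p,q'\}$, where $\{q,q'\}$ is
another edge. Slides preserve the components and the number of edges. Hence they
do not change whether a graph is a forest.

\subsection{Divisibility and Three Periods}

\begin{lemma}\label{lem-div}
The relation ``$2\le x\le y$ and $x$ divides $y$'' is definable.
\end{lemma}

\begin{proof}
For $2\le x\le y$, take the pairings $(0,x,y-x+1)$, $(1,2,x-2)$ and $(1,y,1)$ on
$[0,y+1)$. They have $y$ edges in total. The components of the first pairing are
the residue classes modulo $x$. The second joins the classes $1,\dots,x-1$. The
third makes the graph connected exactly when $y$ is in the class of $0$.
\end{proof}

Divisibility is not enough, since the existential theory of addition and
divisibility is decidable~\cite{Lipshitz}. We also need a nonlinear upper bound.
For $u=(a,b,c)$, we write $u\ge d$ if all three entries are at least $d$, and we
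put
\[
|u|=|a|+|b|+|c|,\qquad Mu=(b,\;c,\;a+b+c).
\]

\begin{definition}\label{def-good}
Let $d\ge1$ and $u=(a,b,c)\in\Z^3$ with $u\ge d$. Put
\[
x=a-d,\qquad y=b-d,\qquad z=c-d,\qquad N=x+y+z+2d .
\]
The graph $\Gamma_d(u)$ has the vertices $[0,N)$ and the pairings
\[
(0,N-x,x),\qquad(0,N-y,y),\qquad(0,N-z,z).
\]
A vector $u\in\Z^3$ is \emph{$d$-good} if $u\ge d$ and $\Gamma_d(u)$ can be
turned into a tree by adding five pairings, possibly empty.
\end{definition}

Being $d$-good is a definable relation of $d$ and $u$, and it implies that
$\Gamma_d(u)$ is a forest. The graph $\Gamma_d(u)$ always has $N-2d$ edges.

\begin{lemma}\label{lem-gasket}
With the notation of Definition~\ref{def-good}, the following hold.
\begin{enumerate}
\item $\Gamma_d(Mu)$ is a forest if, and only if, $\Gamma_d(u)$ is. If $u$ is
$d$-good, then so is $Mu$.
\item If each of $x,y,z$ is smaller than the sum of the other two, then
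$\Gamma_d(u)$ is not a forest.
\item If $x<y$, $2y\le z$ and $2z\le N$, then $u$ is $d$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p=N-x$. The graph $\Gamma_d(Mu)$ has $N+p$ vertices and the pairings
\[
(0,p,N),\qquad(0,N+p-y,y),\qquad(0,N+p-z,z).
\]
Slide the upper ends of the edges of the last two pairings down along the first.
These two pairings become $(0,N-y,y)$ and $(0,N-z,z)$. Since $p\le N$, every
vertex $q\in[N,N+p)$ is now a leaf, attached to $q-p\in[0,N)$. Deleting these
leaves changes the first pairing into $(0,N-x,x)$ and gives $\Gamma_d(u)$. Thus
intersection with $[0,N)$ is a bijection from the components of $\Gamma_d(Mu)$
to those of $\Gamma_d(u)$. In both graphs there are $2d$ more vertices than
edges. So one is a forest exactly when the other is, and any edges that complete
$\Gamma_d(u)$ to a tree also complete $\Gamma_d(Mu)$ to a tree.

(2) By symmetry, assume that $z$ is the largest of the three. Slide the upper
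ends of the edges of the first two pairings down along the third. We get
$(0,z-x,x)$ and $(0,z-y,y)$. These are $x+y>z$ edges on the $z$ vertices of
$[0,z)$, so there is a cycle.

(3) The set $S=[0,y-x)\cup[y,z-y)\cup[z,N-z)$ has $N-x-y-z=2d$ elements. Every
vertex outside $S$ is connected to a smaller one, by one of the paths
\begin{align*}
&N-z+i,\ \ i &&(0\le i<z),\\
&z-y+i,\ \ N-y+i,\ \ i &&(0\le i<y),\\
&y-x+i,\ \ N-x+i,\ \ i &&(0\le i<x).
\end{align*}
So every vertex is connected to $S$. Join the consecutive elements of $S$. This
takes at most five pairings, one inside each interval and two between intervals.
The result is connected and has $N-1$ edges.
\end{proof}

\subsection{A Relation of Cubic Growth}

The characteristic polynomial of $M$ is $t^3-t^2-t-1$. It has one real root
$\gamma$, with $1.8<\gamma<2$, and two conjugate roots $\zeta,\bar\zeta$, with
$\gamma|\zeta|^2=1$. Every $u\in\R^3$ can be written uniquely as
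\[
u=A(u)\,(1,\gamma,\gamma^2)+\mathrm{Re}\big(B(u)\,(1,\zeta,\zeta^2)\big),
\qquad A(u)\in\R,\quad B(u)\in\mathbb C .
\]
The maps $A$ and $B$ are $\R$-linear. For every real polynomial $g$ we have
\[
A(g(M)u)=g(\gamma)A(u),\qquad B(g(M)u)=g(\zeta)B(u).
\]
In particular, the cubic form $Q(u)=A(u)|B(u)|^2$ satisfies $Q(Mu)=Q(u)$. The
form $A$ is a positive multiple of the left eigenvector
$(1,\gamma^2-\gamma,\gamma)$, whose entries are positive. So $A(u)$ and $|u|$
are within constant factors of each other for $u\ge0$. Finally,
$M^{-1}(a,b,c)=(c-a-b,a,b)$ maps $\Z^3$ to $\Z^3$.

\begin{lemma}\label{lem-small}
If $d\ge 1$, $u\in\Z^3$, $A(u)\ge2d$ and $Q(u)\le d^3/40000$, then $u$ is
$d$-good.
\end{lemma}

\begin{proof}
For $i\in\Z$, put $s_i=A(u)\gamma^i+\mathrm{Re}(B(u)\zeta^i)$. Then
$(s_i,s_{i+1},s_{i+2})=M^iu\in\Z^3$. Since $\gamma<2$, there is a $J\ge1$ with
$d/4\le A(u)\gamma^{-J}<d/2$. For $i\ge-J$ we have
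\[
|s_i-A(u)\gamma^i|\ \le\ |B(u)|\,\gamma^{J/2}\ \le\ 2\sqrt{Q(u)/d}\ \le\ d/100 .
\]
So $s_{-J}<d$, and $s_i\ge d$ for all $i\ge0$. Let $i$ be the largest index with
$s_i<d$, and let $t=A(u)\gamma^i$. Then $-J\le i<0$ and $d/4\le t\le1.01\,d$.

Consider $(a,b,c)=(s_{i+1},s_{i+2},s_{i+3})\ge d$. Using $\gamma^2-\gamma>1$ and
$\gamma^3(2-\gamma)=1$, we get
\[
b-a\ge t-0.02\,d>0,\qquad
2b-c\le t/\gamma+0.03\,d<d,\qquad
c-a-b=s_i<d .
\]
These inequalities give $x<y$, $2y\le z$ and $2z\le N$, respectively. By
Lemma~\ref{lem-gasket}(3), the vector $(a,b,c)$ is $d$-good. By
Lemma~\ref{lem-gasket}(1), so is $u=M^{-i-1}(a,b,c)$.
\end{proof}

To obtain a converse, we test several linear images of $u$ at once. They are
chosen so that, when $Q(u)$ is large, one of them leads to the situation of
Lemma~\ref{lem-gasket}(2).

\begin{lemma}\label{lem-cover}
There is a finite set $\mathcal G$ of integer polynomials, all with
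$g(\gamma)>0$, and a constant $c_0$, with the following property. If $d\ge1$,
$u\in\N^3\setminus\{0\}$, and $g(M)u$ is $d$-good for every $g\in\mathcal G$,
then $Q(u)\le c_0d^3$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the compact set of real vectors $v=(a,b,c)\ge0$ with $|v|=1$ and
$c\le a+b$. On $\Delta$ we have $A(v)>0$. We also have $B(v)\ne0$, because
$\gamma^2>1+\gamma$. The map $g\mapsto(g(\gamma),g(\zeta))$ is a bijection from
the real polynomials of degree at most two onto $\R\times\mathbb C$. So for each
$v\in\Delta$ there is a real $g$ with $g(M)v=(1,1,1)$, and it satisfies
$g(\gamma)>0$.

Replace $g$ by a close rational polynomial. Then $g(\gamma)$ is still positive,
and the entries of $g(M)v'$ lie strictly between $0.9$ and $1.1$ for all $v'$ in
a neighbourhood of $v$. Finitely many such neighbourhoods cover $\Delta$.
Multiply the corresponding polynomials by a common denominator $q\ge1$, and let
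$\mathcal G$ be the resulting set.

Now let $u$ be as in the statement. Apply $M^{-1}$ as long as the third entry
exceeds the sum of the other two. The vector stays in $\N^3\setminus\{0\}$,
where $A$ has a positive lower bound, and each step divides $A$ by $\gamma$. So
the process stops, and $u=M^kv$ with $k\ge0$, $v\in\N^3$ and $v/|v|\in\Delta$.

Let $s=q|v|$, and choose $g\in\mathcal G$ such that the entries of $g(M)v$ lie
between $0.9s$ and $1.1s$. Suppose that $|v|\ge2d$. Then $g(M)v\ge d$ and
$1.1s-d<2(0.9s-d)$. By Lemma~\ref{lem-gasket}(2), $\Gamma_d(g(M)v)$ is not a
forest. By $k$ applications of Lemma~\ref{lem-gasket}(1), neither is
$\Gamma_d(g(M)u)$. This contradicts the hypothesis. Hence $|v|<2d$, and
$Q(u)=Q(v)\le c_0d^3$ for a constant $c_0$.
\end{proof}

\begin{lemma}\label{lem-growth}
There are a definable relation $R$ and positive constants $c_1,\varepsilon,d_0$
such that
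\begin{enumerate}
\item $R(d,y)$ implies $y\le c_1d^3$, and
\item $d\ge d_0$ and $y\le\varepsilon d^3$ imply $R(d,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_0=(0,0,1)$, and note that $B(u_0)\ne0$. Let $R(d,y)$ say that $d\ge1$ and
that there is a nonzero $u\in\N^3$ with $y\le|u|$, such that $g(M)u$ and
$g(M)(u+u_0)$ are $d$-good for all $g\in\mathcal G$.

(1) One of the two vectors $u'\in\{u,u+u_0\}$ has $|B(u')|\ge|B(u_0)|/2$. By
Lemma~\ref{lem-cover},
\[
A(u)\le A(u')\le 4c_0d^3/|B(u_0)|^2 .
\]
So $|u|$ is at most a constant times $d^3$.

(2) Take $u=M^ku_0$ with $k\ge0$. Since $|\zeta|<1$, there is a constant $c$,
independent of $k$, such that all the vectors $v$ tested by $R$ satisfy
$|B(v)|\le c$ and $\gamma^k/c\le A(v)\le c\gamma^k$. By Lemma~\ref{lem-small},
they are all $d$-good provided that
\[
2cd\ \le\ \gamma^k\ \le\ d^3/(40000\,c^3).
\]
Choose the largest $k$ that satisfies the second inequality. For large $d$ it
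satisfies the first as well, and $|u|$ is at least a positive constant times
$d^3$.
\end{proof}

\begin{theorem}\label{th-trees}
Satisfiability of tree formulas is undecidable.
\end{theorem}

\begin{proof}
We may assume $c_1\ge1$. Fix an integer
$x_0>\max(2,d_0,1/\varepsilon,6c_1)$. We claim that, for $x\ge x_0$, we have
$y=x^2$ if, and only if,
\[
y\ge x,\qquad R(x,y),\qquad\text{and}\qquad
x+i \text{ divides } y+ix\quad\text{for } i=0,1,2,3 .
\]
The square satisfies these conditions. Conversely, they imply that $y$ and $x^2$
are congruent modulo the least common multiple of $x,x+1,x+2,x+3$. This multiple
is at least $x^4/6>c_1x^3$. Both $y$ and $x^2$ lie between $0$ and $c_1x^3$, so
they are equal.

The conditions are definable by Lemmas~\ref{lem-div} and~\ref{lem-growth}, and
the cases $x<x_0$ are covered by a finite disjunction. So one fixed tree formula
defines squaring. Multiplication is then definable through
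$(x+y)^2=x^2+2xy+y^2$, and Matiyasevich's theorem applies.
\end{proof}

\section{Exchange Systems}\label{sec-exchange}

We now replace trees by paths, which can be written down as lists of variables.

\begin{definition}
An \emph{exchange system} consists of a finite set $E$ of coloured \emph{bands},
two distinct bands $\src$ and $\snk$, and a finite set of \emph{junctions}. A
junction has the form $(e_1,\dots,e_p)\to(f_1,\dots,f_q)$, with a nonempty
\emph{input list} and a nonempty \emph{output list} of bands. The input lists
partition $E\setminus\{\snk\}$, and the output lists partition
$E\setminus\{\src\}$.

A \emph{weighting} is a map $w:E\to\N$ such that $w(\src)=1$, bands of the same
colour have the same weight, and the two lists of each junction have the same
total weight. The \emph{nodes} of a band $e$ are $(e,0),\dots,(e,w(e)-1)$. The
nodes of a list are those of its bands, taken in order. At each junction, and
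for each $k$, we draw an arrow from the $k$-th node of the input list to the
$k$-th node of the output list. The weighting is a \emph{solution} if the arrows
form no cycle.
\end{definition}

Adding up the equations of all the junctions gives $w(\snk)=1$. Every node other
than $(\src,0)$ has exactly one incoming arrow, and every node other than
$(\snk,0)$ has exactly one outgoing arrow. So in a solution the arrows form a
single path through all the nodes, from $(\src,0)$ to $(\snk,0)$.

\begin{lemma}\label{lem-exchange}
From a tree formula one can compute finitely many exchange systems such that the
formula is satisfiable if, and only if, one of them has a solution.
\end{lemma}

\begin{proof}
By passing to disjunctive normal form, it is enough to treat a conjunction of
atomic formulas. We may assume that it contains a statement $\Tree$ with at
least one pairing. We state the range conditions of all its statements $\Tree$
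as separate linear constraints.

Place the graphs side by side, and join the first vertex of the first graph to
the first vertex of each of the others. The result is a tree exactly when all
the graphs are trees. Next, subdivide every edge. That is, for each pairing
$(p,q,\ell)$, append an interval $[r,r+\ell)$ of new vertices, and replace the
pairing by $(p,r,\ell)$ and $(q,r,\ell)$. We are left with linear constraints
and a single statement $\Tree(N;P_1,\dots,P_k)$, in which every pairing
$(p,q,\ell)$ satisfies $p+\ell\le q$. Add the linear constraint that there are
$N-1$ edges.

Regard each edge as a transposition of $[0,N)$. The $N-1$ edges form a tree
exactly when their product, in any fixed order, is an $N$-cycle~\cite{Denes}.
Indeed, if the product is an $N$-cycle, then the graph is connected. Conversely,
add the edges of a tree one at a time. By induction, the cycles of the partial
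product are the components of the partial graph, because each new transposition
joins two different cycles into one.

The product of the transpositions of $P_j=(p,q,\ell)$ cuts $[0,N)$ into five
blocks, of lengths
\[
p,\qquad \ell,\qquad q-p-\ell,\qquad \ell,\qquad N-q-\ell,
\]
and exchanges the second block with the fourth. Let $s$ be the result of
performing these exchanges for $j=1,\dots,k$ in turn. The statement $\Tree$ now
says that $s$ is an $N$-cycle.

Introduce variables for $N-1$ and for all the block lengths. Using more
variables, rewrite all the linear constraints as equations $x+y=z$, together
with a single equation that sets a special variable to $1$. The variables will
be the colours. Take bands $u_0=\src,u_1,u_2,\dots$ coloured by the special
variable, a band $r$ coloured by $N-1$, and bands $e_j^1,\dots,e_j^5$ coloured
by the block lengths of $P_j$. Take the junctions
\begin{align*}
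(u_0,r)&\to(e_1^1,e_1^2,e_1^3,e_1^4,e_1^5),\\
(e_j^1,e_j^4,e_j^3,e_j^2,e_j^5)&\to(e_{j+1}^1,e_{j+1}^2,e_{j+1}^3,e_{j+1}^4,e_{j+1}^5)
\qquad(1\le j<k),\\
(e_k^1,e_k^4,e_k^3,e_k^2,e_k^5)&\to(u_1,r).
\end{align*}
Count the positions in a junction from $0$. The arrows lead from position $i$ of
the first junction to position $s(i)$ of the last one. The band $r$ leads from
each position $i\ge1$ of the last junction back to position $i$ of the first. So
there is no cycle of arrows exactly when every cycle of $s$ contains $0$, that
is, when $s$ is an $N$-cycle.

Finally, for the $t$-th equation $x+y=z$, where $t=1,2,\dots$, take new bands
$X,Y,Z$ of colours $x,y,z$, and the junctions
\[
(u_t,Z)\to(X,Y,u_{t+1}),\qquad (X,Y)\to(Z).
\]
Their weights are balanced exactly when $x+y=z$. They create no cycle, because
each passage through $Z$ increases the position in the first of them by one. The
last of the bands $u_t$ is $\snk$.
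\end{proof}

An exchange system is \emph{paired} if each colour is carried by exactly two
bands. A solution is \emph{positive} if no band has weight $0$.

\begin{theorem}\label{th-exchange}
It is undecidable whether a paired exchange system has a positive solution.
\end{theorem}

\begin{proof}
Given an arbitrary system, try every choice of the colours that have weight $0$,
excluding the colours of $\src$ and $\snk$. Delete the bands of the chosen
colours, and delete the junctions whose two lists become empty. Discard the
choice if only one list of some junction becomes empty. The original system has
a solution exactly when one of the resulting systems has a positive solution.

Now replace each band $e$ by two bands $e',e''$ and a junction $(e')\to(e'')$.
The band $e'$ takes the place of $e$ in its output list, and $e''$ takes its
place in its input list. The new distinguished bands are $\src'$ and $\snk''$.
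If $e_1,\dots,e_p$ were the bands of one colour, give a separate colour to each
pair $\{e_i'',e_{i+1}'\}$, with indices modulo $p$. The new system is paired. It
imposes the same equalities on the weights, and each of its old nodes has become
a path of two nodes. So it has a positive solution exactly when the old one
does. The result follows from Theorem~\ref{th-trees} and
Lemma~\ref{lem-exchange}.
\end{proof}

\section{The Translation}\label{sec-trans}

Fix a paired exchange system. Number its bands $1,\dots,n$, with $n=2m$, so that
$2c-1$ and $2c$ have the same colour. Let $\pi(e)$ be the band that follows $e$
cyclically in its input list, and let $\rho(e)$ be the band that follows $e$
cyclically in its output list. A band is \emph{open} if it belongs to an input
list and is not the last band of that list. Let $k$ be the number of open bands.

Nodes will become bound variables, and the path will become a list. One side of
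the main equation displays the last node of every band, and the other side
displays the first node. We have to guess the order in which the path visits
these nodes.

\begin{definition}
A \emph{schedule} is a pair of enumerations $(e_1,\dots,e_n)$ and
$(e'_1,\dots,e'_n)$ of the bands, both beginning with $\src$ and ending with
$\snk$, such that:
\begin{enumerate}
\item[(S1)] for each junction, the last band of its input list is immediately
followed in the first enumeration by the last band of its output list;
\item[(S2)] if $e$ is immediately followed by $f$ in the first enumeration, then
$\pi(e)$ is immediately followed by $\rho(f)$ in the second.
\end{enumerate}
\end{definition}

Put $L_0=I$ and $L_{e+1}=I\cdot L_e$. These are distinct closed linear terms.
For a variable $v$ and a band $e$, the \emph{letter} $\lt ve$ is the context
$(v\cdot L_e)\cdot\Box$, and $e$ is its \emph{label}. We write a sequence of
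contexts and unary functions by juxtaposition, each being applied to everything
on its right.

\begin{definition}\label{def-translation}
Given a schedule, take variables $x_1,\dots,x_n$ of type $o$, and a variable
$d_e:o\lin o$ for each open band $e$. Let $\vec d$ be the list of the latter.
Put
\begin{align*}
W&=\lt{x_{e_1}}{e_1}\ d_{e_1}\ \lt{x_{e_2}}{e_2}\ \cdots\
   d_{e_{n-1}}\ \lt{x_{e_n}}{e_n}\ I,\\
W'&=\lt{x_{e'_1}}{e'_1}\ d_{\pi^{-1}(e'_1)}\ \lt{x_{e'_2}}{e'_2}\ \cdots\
   d_{\pi^{-1}(e'_{n-1})}\ \lt{x_{e'_n}}{e'_n}\ I,
\end{align*}
where $d_e$ is omitted when $e$ is not open. Let
$\kappa=(o\lin o\lin o)\lin o$ and $\chi=(o\lin o)^k\lin o$. The unknowns are
\[
F:\kappa^{m-1}\lin(o^{n-2}\lin\chi)\lin o,\qquad H:\chi\lin o .
\]
Let $G$ abbreviate the application of $F$ to $m-1$ copies of
$\lambda f.\Lambda x.\Lambda y.f(x,y)$. The \emph{translation} of the system
with this schedule consists of the two equations
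\begin{gather}
\begin{aligned}
&\lambda x_1\dots x_{n-2}\,h.\
F\big(\lambda f.f(x_1,x_2),\ \dots,\ \lambda f.f(x_{n-3},x_{n-2}),\ h\big)\\
&\qquad\unif\ \lambda x_1\dots x_{n-2}\,h.\ H\big(h(x_1,\dots,x_{n-2})\big),
\end{aligned}\label{eq-wire}\\[1ex]
G\big(\lambda x_1\dots x_{n-2}\,\vec d.\ \Lambda x_{n-1}.\Lambda x_n.W\big)
\ \unif\
\Lambda x_1.\Lambda x_2.\,G\big(\lambda x_3\dots x_n\,\vec d.\ W'\big).\label{eq-shift}
\end{gather}
\end{definition}

Every $x_e$ and every $d_e$ occurs once in $W$ and once in $W'$. So all these
terms are linear. Both unknowns have order at most four.
Equation~\eqref{eq-shift} shifts a sequence of binders $v_1,v_2,\dots$ by two
places, and we write $\theta$ for the renaming $v_i\mapsto v_{i+2}$. The two
bands of a colour will occupy alternate places in this sequence.
Equation~\eqref{eq-wire} will force them to begin together and to end together.

\begin{lemma}\label{lem-forward}
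If the system has a positive solution, then its translation with some schedule
is solvable.
\end{lemma}

\begin{proof}
Let $w$ be a positive solution. Call $(e,0)$ the \emph{first} node of $e$ and
$(e,w(e)-1)$ its \emph{last} node. Let $(e_i)$ list the bands in the order in
which the path visits their last nodes, and let $(e'_i)$ do the same for their
first nodes. At each junction, the last node of the input list points to the
last node of the output list. This gives (S1).

Consider an arrow from $(e,i)$ to $(f,j)$, and the arrow that follows it
cyclically in its junction. The latter starts at $(e,i+1)$, or at $(\pi(e),0)$
if $(e,i)$ is last. It ends at $(f,j+1)$, or at $(\rho(f),0)$ if $(f,j)$ is
last. Now let $e$ be immediately followed by $f$ in the first enumeration, and
let $(g_1,i_1),\dots,(g_p,i_p)$ be the nodes of the path strictly between their
last nodes. None of these is last. Replacing each arrow of this segment by the
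following arrow of its junction, we see that
\begin{equation}\label{eq-segment}
(\pi(e),0),\ (g_1,i_1+1),\ \dots,\ (g_p,i_p+1),\ (\rho(f),0)
\end{equation}
is also a segment of the path. None of its inner nodes is first, which gives
(S2).

Define indices by
\[
\fst(1)=1,\quad \fst(2)=2,\quad \lst(e)=\fst(e)+2(w(e)-1),\quad
\fst(e+2)=\lst(e)+2,
\]
and let $r=\lst(n)-2$. Give the node $(e,i)$ the variable $v_{\fst(e)+2i}$ and
the letter $\lt{v_{\fst(e)+2i}}{e}$. Since $w(2c-1)=w(2c)$, this is a bijection
between the nodes and $v_1,\dots,v_{r+2}$, and $\lst(2c)=\lst(2c-1)+1$. Let $T$
be the sequence of the letters of the whole path, applied to $I$. For $e$ and
$f$ as above, let $D_e$ be the sequence of the letters of
$(g_1,i_1),\dots,(g_p,i_p)$. It is empty if $e$ is not open. Let $\vec D$ be the
list of the terms $\lambda z.D_e\,z$ for the open bands $e$.

The term
\[
\lambda h.\ \Lambda v_1\dots\Lambda v_r.\
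h(v_{\lst(1)},\dots,v_{\lst(n-2)},\vec D)
\]
is closed and linear. To obtain the value of $F$, replace each pair of binders
$\Lambda v_{\lst(2c-1)}.\Lambda v_{\lst(2c)}.t$ with $c<m$ by
$g_c(\lambda v_{\lst(2c-1)}v_{\lst(2c)}.t)$, and abstract
$g_1,\dots,g_{m-1}$ in front. The displayed term is then the value of $G$. The
value of $H$ is $\lambda h'.\,K[h'(\vec D)]$, where $K$ is the sequence of the
binders $\Lambda v_i$ that were not replaced. These values
satisfy~\eqref{eq-wire}.

The left side of~\eqref{eq-shift} becomes $\Lambda v_1\dots\Lambda v_{r+2}.T$,
once $x_{n-1},x_n$ are renamed $v_{r+1},v_{r+2}$. On the right side, rename
$x_1,x_2$ as $v_1,v_2$, and apply $\theta$ to the variables bound by $G$. The
body becomes $W'$ with $v_{\fst(e)}$ for $x_e$ and $\theta(D_e)$ for $d_e$.
By~\eqref{eq-segment}, this body is also $T$.
\end{proof}

\section{The Reverse Translation}\label{sec-reverse}

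We must now read a weighting from an arbitrary solution of the two equations,
which may use any constants of the signature. We begin by determining its shape.

\begin{lemma}\label{lem-shape}
Suppose that the translation with some schedule is solvable. Then there are a
number $r$, a term $T$ in which each of $v_1,\dots,v_{r+2}$ occurs free exactly
once, indices $\fst(e),\lst(e)\in\{1,\dots,r+2\}$, and one-hole contexts $D_e$
with free variables among $v_1,\dots,v_r$, such that
\begin{align}
T&=\lt{v_{\lst(e_1)}}{e_1}\ D_{e_1}\ \cdots\ D_{e_{n-1}}\
   \lt{v_{\lst(e_n)}}{e_n}\ I,\label{eq-left}\\
T&=\lt{v_{\fst(e'_1)}}{e'_1}\ \theta(D_{\pi^{-1}(e'_1)})\ \cdots\
   \theta(D_{\pi^{-1}(e'_{n-1})})\ \lt{v_{\fst(e'_n)}}{e'_n}\ I.\label{eq-right}
\end{align}
Moreover, $D_e=\Box$ when $e$ is not open, and for every $c$ we have
$\fst(2c)=\fst(2c-1)+1$ and $\lst(2c)=\lst(2c-1)+1$.
\end{lemma}

\begin{proof}
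Let the value of $F$ be $\lambda g_1\dots g_{m-1}h.\,t$. Each $g_c$ occurs once
in $t$. After renaming, it occurs as $g_c(\lambda x_{2c-1}x_{2c}.\,t_c)$, and
$t_c$ contains both of these variables. The variable $h$ also occurs once, as
$h(s_1,\dots,s_{n-2},\vec D)$. The body of the left side of~\eqref{eq-wire} is
obtained from $t$ by replacing each $g_c(\lambda x_{2c-1}x_{2c}.\,t_c)$ by
$t_c$. On the right side, the only occurrence of $h$ has $x_1,\dots,x_{n-2}$ as
its first arguments. So no $s_e$ contains a $g_c$, as it would then contain two
of these variables after the replacement. Hence $s_e=x_e$ for $e\le n-2$.

It follows that the value of $G$ has the form
$\lambda h.\,K[h(y_1,\dots,y_{n-2},\vec D)]$, where $K$ is a one-hole context
and $y_{2c-1},y_{2c}$ are bound by two consecutive binders $\Lambda$ of $K$. By
linearity, each entry of $\vec D$ has the form $\lambda z.D_e\,z$ for a one-hole
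context $D_e$. Put $D_e=\Box$ for the other bands. Equation~\eqref{eq-shift} now
has the form
\[
K[\Lambda x_{n-1}.\Lambda x_n.U]=\Lambda x_1.\Lambda x_2.K[U'],
\]
where $U$ and $U'$ are instances of $W$ and $W'$.

Let $K$ begin with exactly $r$ binders $\Lambda$. If they were not followed by
the hole, the left side would begin with exactly $r$ such binders and the right
side with exactly $r+2$. So $K=\Lambda v_1\dots\Lambda v_r.\Box$. Define
$\lst(e)$ by $y_e=v_{\lst(e)}$ for $e\le n-2$, and put $\lst(n-1)=r+1$ and
$\lst(n)=r+2$. Put $\fst(1)=1$, $\fst(2)=2$ and $\fst(e+2)=\lst(e)+2$.

Rename the first $r+2$ binders on each side as $v_1,\dots,v_{r+2}$. On the right
side this applies $\theta$ to the variables bound by $K$. The common body $T$
then satisfies~\eqref{eq-left} and~\eqref{eq-right}. Each $v_i$ occurs once in
it, by linearity.
\end{proof}

\begin{lemma}\label{lem-backward}
If the translation with some schedule is solvable, then the system has a
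positive solution.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem-shape}. A \emph{letter of $T$} is an
occurrence in $T$ of some $\lt{v_i}{e}$. Since $v_i$ occurs only once, it
belongs to at most one letter. A letter \emph{precedes} another if the second
begins at the hole of the first. This relation is a partial injective function.
It has no cycles, because it leads strictly down in $T$. We call the letters
shown in~\eqref{eq-left} \emph{displayed}, and we call the contexts $D_e$ shown
there \emph{gaps}.

\smallskip\noindent
\emph{Step 1: a letter that is not displayed lies entirely inside one gap.}
Its variable $v_i$ lies in some gap. The subterms of $T$ at the root and at the
hole of that gap both contain the variable of the next displayed letter. So
neither of these two positions lies within the subterm $v_i\cdot L_e$, whose
only free variable is $v_i$. The root of the gap is above $v_i$, so it is at or
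above the root of the letter. The hole of the gap is not above $v_i$. Hence the
gap contains the whole letter.

\smallskip\noindent
\emph{Step 2: the weights.}
If $\lt{v_i}e$ is a letter of $T$ that is not displayed, then Step~1
and~\eqref{eq-right} show that $\lt{v_{i+2}}e$ is also a letter of $T$. Start
from $\lt{v_{\fst(e)}}e$, which is a letter by~\eqref{eq-right}, and repeat.
Since the indices are bounded, we reach a displayed letter. Its label is $e$, so
it is $\lt{v_{\lst(e)}}e$. Therefore
\[
w(e)=\frac{\lst(e)-\fst(e)}2+1
\]
is a positive integer. We identify the node $(e,i)$, for $0\le i<w(e)$, with the
letter $\lt{v_{\fst(e)+2i}}e$. Distinct nodes are distinct letters, and a node
is displayed exactly when it is the last node of its band.

By Lemma~\ref{lem-shape}, $w(2c-1)=w(2c)$. Comparing the first letters
of~\eqref{eq-left} and~\eqref{eq-right} gives $\fst(\src)=\lst(\src)$, so
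$w(\src)=1$.

\smallskip\noindent
\emph{Step 3: the junctions.}
Fix a junction. Let $\mu_0,\dots,\mu_{p-1}$ be the nodes of its input list, and
let $\nu_0,\dots,\nu_{q-1}$ be those of its output list. Read their subscripts
modulo $p$ and modulo $q$, respectively. We claim that
\begin{equation}\label{eq-next}
\text{if $\mu_i$ precedes $\nu_j$, then $\mu_{i+1}$ precedes $\nu_{j+1}$.}
\end{equation}
Suppose that $\mu_i$ precedes $\nu_j$. By Step~1, there are consecutive bands
$e,f$ of the first enumeration such that both letters lie in the part
\[
\lt{v_{\lst(e)}}e\ \ D_e\ \ \lt{v_{\lst(f)}}f
\]
of~\eqref{eq-left}. Here $\mu_i$ is either the first displayed letter or lies in
$D_e$, and $\nu_j$ is either the second displayed letter or lies in $D_e$. By
(S2), the decomposition~\eqref{eq-right} contains the part
\[
\lt{v_{\fst(\pi(e))}}{\pi(e)}\ \ \theta(D_e)\ \ \lt{v_{\fst(\rho(f))}}{\rho(f)}.
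\]
Compare these two parts. If $\mu_i$ lies in $D_e$, it is not the last node of
its band, and its counterpart in the second part is $\theta(\mu_i)=\mu_{i+1}$.
Otherwise it is the last node of $e$, and its counterpart is the first node of
$\pi(e)$, which is again $\mu_{i+1}$. In the same way, the counterpart of
$\nu_j$ is $\nu_{j+1}$. The counterparts are adjacent just as the original
letters are. This proves~\eqref{eq-next}.

The last band of the input list is not open, so its gap is empty. By (S1),
$\mu_{-1}$ precedes $\nu_{-1}$. By~\eqref{eq-next}, $\mu_i$ precedes $\nu_i$ for
every $i\ge0$. Precedence is a function, so $\mu_p=\mu_0$ gives $\nu_p=\nu_0$.
It is injective, so $\nu_q=\nu_0$ gives $\mu_q=\mu_0$. Hence $p$ and $q$ divide
each other, and $p=q$.

\smallskip
Thus $w$ is a positive weighting, and each of its arrows is an instance of
precedence in $T$. Precedence has no cycles, so $w$ is a solution.
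\end{proof}

\begin{theorem}\label{th-main}
Linear unification is undecidable over every signature that contains $\lam$ and
$\app$. This holds already for problems with two equations and two unknowns,
both of order at most four.
\end{theorem}

\begin{proof}
A paired exchange system has finitely many schedules, and they can be listed. By
Lemmas~\ref{lem-forward} and~\ref{lem-backward}, the system has a positive
solution exactly when one of the corresponding translations is solvable. So a
decision procedure for these problems would contradict
Theorem~\ref{th-exchange}.
\end{proof}

The theorem also holds if unifiers may leave unknowns uninstantiated. Such
unknowns can be regarded as further constants, and Lemma~\ref{lem-backward}
allows any constants.

\section{Signatures without Binders}\label{sec-free}

The constant $\lam$ lets a linear term of a fixed type have arbitrarily many
bound variables. We show that some constant of order at least three is necessary
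for undecidability. This is a routine consequence of the theorem of
Je\.z~\cite{Jez}, which we use in the following form. Given equations between
first-order terms with term variables and context variables, over a finite
ranked alphabet, one can decide whether there is a ground solution in which each
variable takes its value in a prescribed regular tree language.

\begin{theorem}\label{th-free}
Over a finite signature $\Sigma$ whose constants have order at most two, linear
unification is decidable, for unknowns of any order.
\end{theorem}

\begin{proof}
Let $t$ be a linear term of type $\tau$ whose constants and unknowns have order
at most two, and which has no other free variables. The arguments of these
symbols have base type. So every abstraction of $t$ belongs either to its outer
prefix or to the prefix of an argument of a bound variable. Give the name $(i)$
to the $i$-th variable of the outer prefix. If a variable has the name $\xi$,
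give the name $(\xi,j,i)$ to the $i$-th variable in the prefix of the $j$-th
argument of its only occurrence. The names and their types depend only on
$\tau$. Erasing the abstractions gives a first-order term $t^\circ$, in which
the names act as new function symbols. Two closed terms $t,u$ of type $\tau$ are
equal exactly when $t^\circ$ and $u^\circ$ are identical. Moreover, erasure
commutes with the instantiation of unknowns of types $o$ and $o\lin o$.

Now let $t$ be a possible value of an unknown of type $\tau$. Mark the
occurrences of bound variables in $t$. Also mark each constant that has bound
variables in at least two of its arguments. The number of marks is bounded in
terms of $\tau$. What remains of $t$ consists of ground $\Sigma$-terms and
one-hole $\Sigma$-contexts lying above, between and below the marks. Replace
these by new unknowns of types $o$ and $o\lin o$. We obtain a linear term, of
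size computably bounded in terms of $\tau$ and $\Sigma$, of which $t$ is an
instance.

Try every way of replacing each unknown of the problem by a linear term within
this bound, with new unknowns of types $o$ and $o\lin o$. The problem is
solvable exactly when one of the resulting problems is. Normalize each of them
and erase its abstractions, using separate names for separate equations. We get
a context unification problem whose variables must take values over $\Sigma$
alone. This is a regular constraint, so Je\.z's theorem applies.
\end{proof}

\section{Conclusions}\label{sec-concl}

The decidability of word, context and linear second-order unification does not
extend to the linear $\lambda$-calculus. It extends to all orders when the
signature has no binders, but one binder and one binary symbol make the problem
undecidable at order four. In nominal syntax, where instantiation captures
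atoms, ordinary context variables are already enough. We have not settled linear
unification with binders and unknowns of order three. Our translation needs
order four, because it passes pieces of a list as functions in order to
rearrange them.

\begin{thebibliography}{99}

\bibitem{AHT} I.~Agol, J.~Hass and W.~Thurston. The computational complexity of
knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358, 2006.

\bibitem{AR} P.~Arnoux and G.~Rauzy. Repr\'esentation g\'eom\'etrique de suites
de complexit\'e $2n+1$. \emph{Bull. Soc. Math. France} 119, 1991.

\bibitem{AS} P.~Arnoux and \v S.~Starosta. The Rauzy gasket. In \emph{Further
Developments in Fractals and Related Fields}, Birkh\"auser, 2013.

\bibitem{CMR} M.~G. Castelli, F.~Mignosi and A.~Restivo. Fine and Wilf's theorem
for three periods and a generalization of Sturmian words. \emph{Theoret. Comput.
Sci.} 218, 1999.

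\bibitem{CP} I.~Cervesato and F.~Pfenning. Linear higher-order pre-unification.
In \emph{LICS}, 1997.

\bibitem{Denes} J.~D\'enes. The representation of a permutation as the product
of a minimal number of transpositions, and its connection with the theory of
graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4, 1959.

\bibitem{Gambhir} S.~Gambhir. Satisfiability of word equations with length
constraints is undecidable. arXiv:2612.13897, 2026.

\bibitem{Goldfarb} W.~D. Goldfarb. The undecidability of the second-order
unification problem. \emph{Theoret. Comput. Sci.} 13, 1981.

\bibitem{deGroote} P.~de Groote. Linear higher-order matching is NP-complete. In
\emph{RTA}, 2000.

\bibitem{Huet} G.~Huet. The undecidability of unification in third order logic.
\emph{Information and Control} 22, 1973.

\bibitem{Jez} A.~Je\.z. Deciding context unification. \emph{J. ACM} 66(6), 2019.

\bibitem{Kos} N.~K. Kosovski\u\i. On solutions of systems consisting both of
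word equations and of word length inequalities (in Russian). \emph{Zap. Nauchn.
Sem. LOMI} 40, 1974.

\bibitem{Levy96} J.~Levy. Linear second-order unification. In \emph{RTA}, 1996.

\bibitem{LV00} J.~Levy and M.~Villaret. Linear second-order unification and
context unification with tree-regular constraints. In \emph{RTA}, 2000.

\bibitem{LV12} J.~Levy and M.~Villaret. Nominal unification from a higher-order
perspective. \emph{ACM Trans. Comput. Log.} 13(2), 2012. Preprint, May 2010.

\bibitem{Lipshitz} L.~Lipshitz. The Diophantine problem for addition and
divisibility. \emph{Trans. Amer. Math. Soc.} 235, 1978.

\bibitem{Makanin} G.~S. Makanin. The problem of solvability of equations in a
free semigroup. \emph{Mat. Sbornik} 103, 1977.

\bibitem{Mat} Yu.~V. Matiyasevich. Enumerable sets are Diophantine.
\emph{Soviet Math. Doklady} 11, 1970.

\bibitem{Miller} D.~Miller. A logic programming language with
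lambda-abstraction, function variables, and simple unification. \emph{J. Logic
Comput.} 1, 1991.

\bibitem{SSSab} M.~Schmidt-Schau\ss\ and D.~Sabel. Nominal unification with atom
and context variables. In \emph{FSCD}, 2018.

\bibitem{SSS} M.~Schmidt-Schau\ss\ and K.~U. Schulz. Decidability of bounded
higher-order unification. \emph{J. Symbolic Comput.} 40, 2005.

\bibitem{UPG} C.~Urban, A.~M. Pitts and M.~J. Gabbay. Nominal unification.
\emph{Theoret. Comput. Sci.} 323, 2004.

\end{thebibliography}

\end{document}
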